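\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FP}{\mathbb{F}_P}
\newcommand{\Zmn}{\mathbb{Z}_m^n}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\title{A short proof of the lower bound for the\\ $k$-multicolored sum-free problem in $\Zmn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent In this paper, we give a short and self-contained proof of a theorem of Lov\'asz and Sauermann: for fixed $m\geq 2$ and $k\geq 3$, the group $\Zmn$ contains a $k$-colored sum-free set of size $(\Gamma_{m,k})^{n-O(\sqrt n)}$, where $(\Gamma_{m,k})^n$ is the slice rank upper bound for prime powers $m$. About half of the original proof is an inductive construction of a distribution with prescribed marginals. We replace it by a separating hyperplane argument that needs no induction and no case analysis. We also shorten the counting in the other half.
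\end{abstract}

\section{Introduction}

The polynomial method of Croot, Lev and Pach \cite{CLP} led Ellenberg and Gijswijt \cite{EG} to an exponentially small upper bound for the density of a subset of $\mathbb{F}_3^n$ without three-term arithmetic progressions. The method applies equally well to the following multicolored problem, for which it turns out to give the correct exponent.

\begin{definition}
For $k\geq 3$, a family $(x_{1,j},\dots,x_{k,j})_{j=1}^L$ of $k$-tuples in an abelian group is called a \emph{$k$-colored sum-free set} of size $L$ if the solutions of $x_{1,j_1}+\dots+x_{k,j_k}=0$ are exactly those with $j_1=\dots=j_k$.
\end{definition}

For $m\geq 2$ and $k\geq 3$, let
\[\Gamma_{m,k}=\min_{0<\gamma<1}\frac{1+\gamma+\dots+\gamma^{m-1}}{\gamma^{(m-1)/k}}.\]
The minimum exists, since the function blows up at $0$ and has positive derivative at $1$. Clearly $\Gamma_{m,k}>1$. When $m$ is a prime power, the slice rank arguments of Tao \cite{Tao} and Blasiak et al.\ \cite{BCC} show that no $k$-colored sum-free set in $\Zmn$ is larger than $(\Gamma_{m,k})^n$ (see \cite[Theorem 1.2]{LS}). Our purpose is to give a simpler proof of the matching lower bound.

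\begin{theorem}[Lov\'asz and Sauermann \cite{LS}]\label{thm-main}
For fixed integers $m\geq 2$ and $k\geq 3$, the group $\Zmn$ contains a $k$-colored sum-free set of size at least $(\Gamma_{m,k})^{n-O(\sqrt n)}$.
\end{theorem}

Fu and Kleinberg \cite{FK} obtained the case $(k,m)=(3,2)$ from the hashing method of Coppersmith and Winograd \cite{CW}. Kleinberg, Sawin and Speyer \cite{KSS} reduced the case $k=3$ to the existence of a certain probability distribution, which was established by Pebody \cite{Peb} (see also Norin \cite{Nor}). For general $k$, we know of no proof other than the one in \cite{LS}.

We also need such a distribution. Throughout, we write $r=m-1$ and
\[T=\{(t_1,\dots,t_k)\in\ZZ^k \mid t_1,\dots,t_k\geq 0,\ t_1+\dots+t_k=r\}.\]
The \emph{marginals} of a probability distribution on $T$ are the distributions of its $k$ coordinates.

\begin{theorem}\label{thm-marginal}
Let $\nu$ be a probability distribution on $\{0,\dots,r\}$ with expectation $r/k$ and with $\nu(0)\geq\nu(1)\geq\dots\geq\nu(r)$. Then some probability distribution on $T$ has all its marginals equal to $\nu$.
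\end{theorem}

For $k=3$, this is contained in \cite[Theorem 4]{Peb}. For general $k$, it is proved in \cite[Sections 6--8]{LS} under strict inequalities and an additional convexity assumption. The analogue for monotone densities on an interval is due to Wang and Wang \cite{WW}. None of these results is used here.

The proof of Theorem \ref{thm-marginal} is our main simplification. Pebody, as well as Lov\'asz and Sauermann, construct the distribution by induction on $r$. We pass to the dual problem, in which one is given a function $f$ and needs a single $t\in T$ for which $f(t_1)+\dots+f(t_k)$ is small. After adding an affine function to $f$, one can find such a $t$ by shuffling a deck of cards. The shuffle is taken from \cite[Lemma 9]{Peb}, where it handles the last case of the induction.

To deduce Theorem \ref{thm-main}, we follow the plan of \cite{KSS} and \cite{LS}. We take many solutions of $x_1+\dots+x_k=(r,\dots,r)$, hash them linearly to $\FP$, and keep the isolated solutions that land in a Behrend set. As in \cite{LS}, and in the higher-order Coppersmith--Winograd method of Christandl, Vrana and Zuiddam \cite{CVZ}, collisions are sorted by rank. They are controlled by the entropy inequality of \cite[Section 4.1]{LS}. This part becomes shorter for three reasons. First, we simply round all frequencies down, which removes the rounding procedure of \cite[Section 5.2]{LS} and the need for a distribution with full support. Second, we prove the entropy inequality by looking at one extremal subspace. This is the standard argument for the uniqueness of the Harder--Narasimhan filtration \cite{HN}. Third, we work over $\FP$ throughout and choose the linear part of the hash before its constant part, so that no ranks over different fields need to be compared.

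Section \ref{sect-entropy} collects basic facts about entropy. In Section \ref{sect-main} we prove Theorem \ref{thm-main}, assuming Theorem \ref{thm-marginal} and a counting statement, Proposition \ref{prop-count}. The proposition is proved in Section \ref{sect-count}, and Theorem \ref{thm-marginal} in Section \ref{sect-marginal}.

\medskip
\textit{Notation.} Logarithms are natural. Unless a subscript says otherwise, implied constants depend only on $m$ and $k$.

\section{Preliminaries on Entropy}\label{sect-entropy}

We write $\HH(\omega)=-\sum_s\omega(s)\log\omega(s)$ for the entropy of a probability distribution $\omega$ on a finite set, and $\HH(X)$ for the entropy of the distribution of a random variable $X$. We use three textbook facts (see \cite[Chapter 2]{CT}). Entropy is a strictly concave function of $\omega$. If $W$ is a function of $X$, then $\HH(W)\leq\HH(X)$. Finally, if $W$ is a function of $X$ and also a function of $X'$, then
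\begin{equation}\label{eq-submod}
\HH(X,X')+\HH(W)\leq \HH(X)+\HH(X'),
\end{equation}
which is a restatement of $\HH(X,X'\mid W)\leq \HH(X\mid W)+\HH(X'\mid W)$.

We also need the usual estimate for multinomial coefficients, in a form that tolerates rounding.

\begin{lemma}\label{lem-multinomial}
Let $n\geq 2$, and let $\omega$ be a probability distribution on a set $S$ with $|S|\leq K$. Consider a sequence of elements of $S$ in which each $s$ occurs $n_s$ times, where $|n_s-n\omega(s)|\leq K$. Then the sequence has $\exp(\HH(\omega)n+O_K(\log n))$ distinct rearrangements.
\end{lemma}

\begin{proof}
Let $g(x)=x\log x-x$, with $g(0)=0$. Stirling's formula gives $\log j!=g(x)+O_K(\log n)$ whenever $0\leq x\leq n$ and $j\geq 0$ is an integer with $|j-x|\leq K^2$. Hence the logarithm of $(\sum_s n_s)!/\prod_s n_s!$ is within $O_K(\log n)$ of $g(n)-\sum_s g(n\omega(s))=\HH(\omega)n$.
\end{proof}

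\section{Proof of Theorem \ref{thm-main}}\label{sect-main}

We may assume that $n$ is large. Let $\gamma\in(0,1)$ attain the minimum in the definition of $\Gamma_{m,k}$, and define a decreasing probability distribution on $\{0,\dots,r\}$ by
\[\nu(j)=\frac{\gamma^j}{1+\gamma+\dots+\gamma^r}=\frac{\gamma^{j-r/k}}{\Gamma_{m,k}}.\]
The derivative of $\sum_j x^{j-r/k}$ vanishes at $x=\gamma$, so $\sum_j (j-r/k)\nu(j)=0$. Therefore $\nu$ has expectation $r/k$, and $\HH(\nu)=\log\Gamma_{m,k}$.

By Theorem \ref{thm-marginal}, the compact convex set of distributions on $T$ with all marginals equal to $\nu$ is non-empty. Let $\tau$ be its element of maximum entropy. By strict concavity $\tau$ is unique, so it is invariant under permuting the $k$ coordinates. Set
\[\theta=\frac{\HH(\tau)-\HH(\nu)}{k-2}\geq 0.\]

Fix a matrix $A$ with $k$ rows that has exactly $\lfloor n\tau(t)\rfloor$ columns equal to $t$, for each $t\in T$, and no other columns. It has $N\leq n$ columns in total. We consider two sets $\cA\subseteq\cE$ of $k\times N$ matrices:
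\begin{itemize}
\item $\cA$ consists of the matrices obtained from $A$ by permuting its columns.
\item $\cE$ consists of the matrices whose columns lie in $T$ and whose $i$-th row is a rearrangement of the $i$-th row of $A$, for every $i$.
\end{itemize}
Lemma \ref{lem-multinomial} gives $|\cA|=\exp(\HH(\tau)n+O(\log n))$. We say that two matrices \emph{share a row} if their $i$-th rows are equal for some $i$. The following form of \cite[Proposition 3.10]{LS} is proved in Section \ref{sect-count}.

\begin{proposition}\label{prop-count}
There is a constant $c\geq 1$, depending only on $m$ and $k$, with the following property. For every prime $P>\max(m,k)$, every $B\in\cA$ and every $d\geq 1$, there are at most $n^ce^{d\theta n}$ matrices $C\in\cE$ such that $C$ shares a row with $B$ and $C-B$ has rank $d$ over $\FP$.
\end{proposition}

By Bertrand's postulate, we can fix a prime $P$ with
\begin{equation}\label{eq-P}
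3n^ce^{\theta n}\leq P\leq 6n^ce^{\theta n}.
\end{equation}
As $n$ is large, so is $P$, and in particular $P>\max(m,k)$. Let $V\subseteq\FP^k$ be the subspace of vectors with coordinate sum zero. The next lemma is Behrend's construction \cite{Beh}, whose proof we recall.

\begin{lemma}\label{lem-behrend}
There is a set $Y\subseteq V$ of size at least $P\exp(-O(\sqrt{\log P}))$ whose elements form a $k$-colored sum-free set in $\FP$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\sqrt{\log P}\rceil$ and $q=\lfloor P^{1/\ell}/k\rfloor\geq P^{1/\ell}/(2k)$. Some sphere centered at the origin contains at least $q^\ell/(\ell q^2)\geq P\exp(-O(\sqrt{\log P}))$ points of $\{0,\dots,q-1\}^\ell$. Read these points as integers written in base $kq$, and suppose that $k$ such integers satisfy $y_1+\dots+y_{k-1}\equiv(k-1)y_k\pmod P$. No carries occur on either side, and both sides are less than $(kq)^\ell\leq P$. So the same equation holds for the points themselves. Since they lie on a sphere, strict convexity forces them to be equal. Thus we can let $Y$ consist of the tuples $(y,\dots,y,-(k-1)y)$, where $y$ runs over these integers.
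\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Given $u\in\FP^N$, call $B\in\cA$ \emph{isolated} if no $C\in\cE\setminus\{B\}$ both shares a row with $B$ and satisfies $Cu=Bu$. If $C\neq B$, then $C-B$ has some rank $d\geq 1$ over $\FP$, because $P>r$. For a uniformly random $u$, the probability that $Cu=Bu$ is then $P^{-d}$. By Proposition \ref{prop-count} and (\ref{eq-P}), a given $B\in\cA$ fails to be isolated with probability at most
\[\sum_{d\geq 1}n^ce^{d\theta n}P^{-d}\leq\sum_{d\geq 1}3^{-d}=\frac12.\]
So we can fix $u$ such that at least half of the matrices in $\cA$ are isolated.

Next, for $v\in V$ define
\[h\colon\cE\to V,\qquad h(B)=(B-A)u+v.\]
This map takes values in $V$ because each column of $B-A$ sums to zero. Note that the $i$-th coordinate of $h(B)$ depends only on the $i$-th row of $B$. Let $\cS$ be the set of isolated $B\in\cA$ with $h(B)\in Y$. If $v$ is uniformly random, then each $h(B)$ is uniform on $V$, which has $P^{k-1}$ elements. Hence for some choice of $v$ we have
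\[|\cS|\geq\frac{|\cA|}{2P^{k-2}}\cdot\frac{|Y|}{P}\geq\exp\big(\HH(\tau)n-(k-2)\theta n-O(\sqrt n)\big)=\exp\big(\HH(\nu)n-O(\sqrt n)\big)=(\Gamma_{m,k})^{n-O(\sqrt n)}.\]
Here we used Lemma \ref{lem-behrend} and the upper bound in (\ref{eq-P}), which in particular gives $\log P=O(n)$.

\begin{claim}\label{claim-sumfree}
Let $B_1,\dots,B_k\in\cS$, and let $C$ be the matrix whose $i$-th row is the $i$-th row of $B_i$, for every $i$. If all column sums of $C$ are congruent to $r$ modulo $m$, then $B_1=\dots=B_k$.
\end{claim}

\begin{proof}
The column sums of $C$ are non-negative and $r=m-1$, so each of them is at least $r$. The rows of $C$ are rearrangements of the rows of $A$, so the column sums add up to $rN$. Hence each of them equals $r$, and $C\in\cE$.

The coordinates of $h(C)$ sum to zero, and its $i$-th coordinate is the $i$-th coordinate of $h(B_i)\in Y$. Since $Y$ is a $k$-colored sum-free set, it follows that $h(B_1)=\dots=h(B_k)=h(C)$. Thus, for every $i$, the matrix $C$ shares a row with $B_i$ and satisfies $Cu=B_iu$. As $B_i$ is isolated, $B_i=C$.
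\end{proof}

For each $B\in\cS$, subtract $r$ from every entry of the last row and reduce modulo $m$. The rows now form a $k$-tuple in $\ZZ_m^N$ with sum zero. By Claim \ref{claim-sumfree}, these $|\cS|$ tuples are a $k$-colored sum-free set in $\ZZ_m^N$. Since $\ZZ_m^N$ embeds in $\Zmn$, the theorem follows.
\end{proof}

\section{Proof of Proposition \ref{prop-count}}\label{sect-count}

In this section, $P>\max(m,k)$ is any prime, and we regard $T$ as a subset of $\FP^k$. For $1\leq i\leq k$, let
\[V_i=\{v\in\FP^k\mid v_1+\dots+v_k=0,\ v_i=0\},\]
a subspace of dimension $k-2$. Let $Z$ be a random element of $T$ with distribution $\tau$. For a subspace $U\subseteq\FP^k$, we write $Z_U$ for the image of $Z$ in $\FP^k/U$.

\subsection{An entropy inequality}

The following lemma is the counterpart over $\FP$ of \cite[Corollary 4.3]{LS}.

\begin{lemma}\label{lem-entropy}
Every subspace $U\subseteq V_i$ satisfies $\HH(Z_U)+\theta\dim U\geq\HH(\tau)$.
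\end{lemma}

\begin{proof}
Denote the left-hand side by $\Delta(U)$. Clearly $\Delta(0)=\HH(\tau)$. Two elements of $T$ are congruent modulo $V_i$ exactly when their $i$-th coordinates agree, so $\Delta(V_i)=\HH(\nu)+(k-2)\theta=\HH(\tau)$ as well. It therefore suffices to show that $\Delta$ attains its minimum at $0$ or at $V_i$.

For subspaces $U,U'\subseteq V_i$, the variable $Z_{U\cap U'}$ and the pair $(Z_U,Z_{U'})$ determine each other, while $Z_{U+U'}$ is a function of $Z_U$ and also of $Z_{U'}$. So (\ref{eq-submod}) and the dimension formula give
\[\Delta(U\cap U')+\Delta(U+U')\leq\Delta(U)+\Delta(U').\]
In particular, the sum of two minimizers of $\Delta$ is a minimizer, so there is a unique largest minimizer $U$. By the symmetry of $\tau$, the coordinate permutations that fix $i$ preserve $\Delta$. Hence they preserve $U$.

Suppose that $U$ contains a vector $v\neq 0$. As $P$ does not divide $k-1$, we have $v_j\neq v_l$ for some $j,l\neq i$. Swapping these two coordinates and subtracting shows that $U$ contains the difference $e_j-e_l$ of two standard basis vectors. The images of $e_j-e_l$ under the permutations fixing $i$ span $V_i$, so $U=V_i$.
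\end{proof}

\subsection{Proof of Proposition \ref{prop-count}}

\begin{proof}[Proof of Proposition \ref{prop-count}]
We first show that
\begin{equation}\label{eq-E}
|\cE|\leq\exp(\HH(\tau)n+O(\log n)).
\end{equation}
Suppose that $C\in\cE$ has $n_t$ columns equal to $t$, for each $t\in T$. We add back the fractional parts that were dropped in the definition of $A$, and set
\[\pi(t)=\frac{n_t+n\tau(t)-\lfloor n\tau(t)\rfloor}{n}\geq 0.\]
Each row of $C$ is a rearrangement of the corresponding row of $A$, so $\sum_{t:\,t_i=j}n_t=\sum_{t:\,t_i=j}\lfloor n\tau(t)\rfloor$ for all $i$ and $j$. Thus $\pi$ is a probability distribution with the same marginals as $\tau$, and so $\HH(\pi)\leq\HH(\tau)$. By Lemma \ref{lem-multinomial}, at most $\exp(\HH(\tau)n+O(\log n))$ matrices have the given column counts $(n_t)_{t\in T}$. There are at most $(n+1)^{|T|}$ choices for these counts, and (\ref{eq-E}) follows.

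Now fix $B\in\cA$ and a $d$-dimensional subspace $U\subseteq V_i$. For $C\in\cE$, let $C_U$ be the sequence of the columns of $C$ taken modulo $U$. The variable $Z_U$ takes at most $|T|$ values, and the number of times that a value occurs in $B_U$ is within $|T|$ of $n$ times its probability. By Lemma \ref{lem-multinomial}, the sequence $B_U$ has $\exp(\HH(Z_U)n+O(\log n))$ rearrangements. Since $\cE$ is closed under permuting columns, all these rearrangements have the same number of preimages under $C\mapsto C_U$. So (\ref{eq-E}) and Lemma \ref{lem-entropy} give
\begin{equation}\label{eq-fiber}
|\{C\in\cE\mid C_U=B_U\}|\leq\exp\big(\HH(\tau)n-\HH(Z_U)n+O(\log n)\big)\leq\exp(d\theta n+O(\log n)).
\end{equation}
The implied constants depend only on $|T|$, and not on $P$ or $U$.

Finally, suppose that $C\in\cE$ has the same $i$-th row as $B$ and that $C-B$ has rank $d$ over $\FP$. Then the column space $U$ of $C-B$ is a $d$-dimensional subspace of $V_i$, and $C_U=B_U$. Moreover, $U$ is spanned by a subset of $T-T$, so there are at most $k2^{|T|^2}=O(1)$ possible pairs $(i,U)$. Summing (\ref{eq-fiber}) over these pairs proves the proposition.
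\end{proof}

\section{Proof of Theorem \ref{thm-marginal}}\label{sect-marginal}

\begin{proof}[Proof of Theorem \ref{thm-marginal}]
Let $\delta_j$ denote the point mass at $j$. It suffices to write $\nu$ as a convex combination of the distributions $(\delta_{t_1}+\dots+\delta_{t_k})/k$ with $t\in T$. Indeed, we can then sample $t$ according to the coefficients and permute its coordinates uniformly at random. By the separating hyperplane theorem, it is enough to show that for every $f\colon\{0,\dots,r\}\to\mathbb{R}$ there is some $t\in T$ with
\begin{equation}\label{eq-dual}
\frac{f(t_1)+\dots+f(t_k)}{k}\leq\sum_{j=0}^r\nu(j)f(j).
\end{equation}

\textbf{Step 1: Normalizing $f$.} Since $\nu$ has expectation $r/k$, adding an affine function to $f$ changes both sides of (\ref{eq-dual}) by the same amount. Let $F(j)$ be the average of $f(0),\dots,f(j)$. Adding $\lambda j$ to $f(j)$ adds $\lambda j/2$ to $F(j)$. The quantity
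\[\min_{0\leq j<r/k}\big(F(j)+\lambda j/2\big)-\min_{r/k\leq j\leq r}\big(F(j)+\lambda j/2\big)\]
is continuous in $\lambda$, and it tends to $\mp\infty$ as $\lambda\to\pm\infty$. So it vanishes for some $\lambda$. After adding this linear function and a suitable constant to $f$, we may assume that $F\geq 0$ and that $F(a)=F(b)=0$ for some integers $0\leq a<r/k\leq b\leq r$.

In other words, the partial sums $G(j)=f(0)+\dots+f(j)$ are non-negative and vanish at $a$ and $b$. Put $G(-1)=0$ and $\nu(r+1)=0$. As $\nu$ is non-increasing, summation by parts gives
\[\sum_{j=0}^r\nu(j)f(j)=\sum_{j=0}^r\big(\nu(j)-\nu(j+1)\big)G(j)\geq 0.\]
So we only need some $t\in T$ with $f(t_1)+\dots+f(t_k)\leq 0$. For this, note that $f$ has a non-positive sum on every interval that ends at $a$ or $b$:
\begin{equation}\label{eq-interval}
f(c-d)+\dots+f(c)=-G(c-d-1)\leq 0\qquad\text{for }c\in\{a,b\}\text{ and }0\leq d\leq c.
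\end{equation}
We will construct a random $t\in T$ such that each coordinate is uniform on an interval of this kind.

\textbf{Step 2: Choosing the intervals.} Recall that $ka<r\leq kb$. Start with the $k$-tuple $(a,\dots,a)$, and change its entries to $b$ one at a time from the left, until the sum is at least $r$. Call the result $(c_1,\dots,c_k)$, and let
\[d_1=c_1+\dots+c_k-r.\]
Then $c_1=b$ and $0\leq d_1<b-a\leq c_1$. Since $c_1\leq r$, we also have $d_1\leq c_2+\dots+c_k$. So we can choose integers $0\leq d_i\leq c_i$ for $i=2,\dots,k$ such that $d_2+\dots+d_k=d_1$.

\textbf{Step 3: Shuffling.} Take $d_i$ cards of color $i$ for each $i=2,\dots,k$, making $d_1$ cards in all. Add a joker and shuffle the deck uniformly at random. Let $W_1$ be the number of cards above the joker. For $i\geq 2$, let $W_i$ be the number of cards of color $i$ below the joker. The position of the joker relative to any fixed set of cards is uniform, so $W_i$ is uniform on $\{0,\dots,d_i\}$ for every $1\leq i\leq k$. Each colored card is counted exactly once, so $W_1+\dots+W_k=d_1$.

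Set $t_i=c_i-W_i$. Then $t\in T$, and $t_i$ is uniform on $\{c_i-d_i,\dots,c_i\}$. By (\ref{eq-interval}), each $f(t_i)$ has non-positive expectation. Hence some outcome of the shuffle gives $f(t_1)+\dots+f(t_k)\leq 0$, which proves (\ref{eq-dual}).
\end{proof}

\begin{remark}
In \cite[Theorems 1.4 and 6.1]{LS}, the distribution on $T$ is also required to be symmetric and to have full support. We did not need full support, but the perturbation used in \cite{LS} provides it whenever $\nu(0)>\dots>\nu(r)>0$. Let $\mu$ be the marginal of the uniform distribution on $T$. For small $\varepsilon>0$, the proof above gives a symmetric distribution with marginals $(\nu-\varepsilon\mu)/(1-\varepsilon)$. Mixing it with the uniform distribution, with weights $1-\varepsilon$ and $\varepsilon$, gives a symmetric distribution with full support and marginals $\nu$.
\end{remark}

\end{document}
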